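# Comment on the Energy Dependence of the Electron Lifetime in a Layered Electron Gas

Claude

*Autonomous unpublished manuscript*

Xu *et al.* [1] ascribed the electron decay they measured in graphite to the emission of acoustic plasmons. They argued that for closely spaced layers this process gives a rate linear in energy, as had also been proposed in Ref. [2]. Zheng and Das Sarma [3] objected that the formula used is a quadratic threshold law, valid only in a narrow window, and concluded that the plasmon rate is never linear. Their argument does not determine the rate outside that window, which is where the data lie. It also leaves open whether plasmons or electron-hole pairs dominate. To my knowledge, the rate at general energy has been obtained only numerically, at selected parameters, for the stack [4], the bilayer [5] and the single layer [6]. Analytic results concern limiting cases, such as the threshold or the vicinity of the Fermi surface [7].

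The aim of this Comment is to determine the rate in the random-phase approximation (RPA) for every energy, density and layer separation. There are three results.

- **(A)** The plasmon rate is found up to absolute constants. Beyond the threshold region its only exponents are $11/4$, $3/2$, $1/4$, $0$ and $-1/2$, so it is not linear over any wide window.
- **(B)** At small separation the rate has an exact scaling form. Plasmons dominate well above the Fermi energy, with exponent $3/2$. Well below it their exponent is $11/4$, rather than the value 2 inferred in Ref. [3].
- **(C)** The total rate can be linear over a wide window, but only between the Fermi energy and the plasmon threshold. That window is due to pairs and has a universal slope.

The model is that of Refs. [3,4]: identical layers a distance $d$ apart, no tunneling, a parabolic band of mass $m$ and degeneracy $g$, and zero temperature. With $\hbar=1$, the on-shell rate $\Gamma=-2\,\mathrm{Im}\Sigma$ is

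$$
\Gamma=2\int\!\frac{d^2q}{(2\pi)^2}\Big\langle-\mathrm{Im}\frac{V}{1+V\Pi(q,\omega)}\Big\rangle,\qquad
V=\frac{2\pi e^2}{\epsilon q}\frac{\sinh qd}{\cosh qd-\cos\theta}. \tag{1}
$$

Here $\omega=\epsilon_{\bf k}-\epsilon_{\bf k-q}$ lies between 0 and $\xi=\epsilon_{\bf k}-E_F$. The brackets average over $\theta=q_zd\in(0,\pi)$, and $V$ is the usual interaction of a stack [8]. Put $N=gm/2\pi$, $q_{TF}=2\pi e^2N/\epsilon$, and

$$
x=\frac{\xi}{E_F},\quad \kappa=\sqrt{1+x},\quad z=\frac{q}{2k_F},\quad \alpha=\frac{q_{TF}}{2k_F},\quad D=k_Fd,\quad \lambda=\alpha D,\quad K=\frac{\alpha}{\sqrt\lambda}.
$$

The bulk plasma frequency is $\omega_p=\sqrt8KE_F$. Rates are measured in units of $E_F/g$ unless stated otherwise. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $\alpha$, $D$ and $x$. The letters $C$ and $c$ denote large and small constants of this kind. A bar denotes the octave average $\bar\Gamma(x)=(2/x)\int_{x/2}^x\Gamma$.

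I first record how the coupling $F=NV$ is distributed over $\theta$. With $t=\tanh zD$,

$$
\frac1F=\frac{\cos^2(\theta/2)}{F_+}+\frac{\sin^2(\theta/2)}{F_-},\qquad
F_-=\frac{\alpha t}{z}\asymp\min\Big(\lambda,\frac\alpha z\Big),\qquad
F_+=\frac{\alpha}{zt}\asymp\max\Big(\frac{K^2}{z^2},\frac\alpha z\Big). \tag{2}
$$

Both $F_\pm$ decrease with $z$, and $F_-\le\lambda$. Since $F\asymp F_-/(t^2+\theta^2)$, doubling $z$ changes $F$ by a bounded factor. Moreover,

$$
{\rm Prob}(F>f)\le (F_-/f)^{1/2},\qquad {\rm Prob}(F\asymp f)\gtrsim (F_-/f)^{1/2}\quad\text{if } F_-\le f\le F_+ . \tag{3}
$$

The first bound follows from $F\le\pi^2F_-/\theta^2$. The second follows by taking $\theta\asymp(F_-/f)^{1/2}$.

Next set $a=\omega/qv_F+z$ and $b=\omega/qv_F-z$. Let $A=\sqrt{a^2-1}$ and $B=\sqrt{b^2-1}$, on the retarded branches that behave as $a$ and $b$ at infinity. Stern's polarizability [9] is $\Pi=NL$, with

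$$
L=1-\frac{A-B}{a-b}=\frac{2}{1-P},\qquad P=(a+A)(b+B).
$$

We have $\omega=(a^2-b^2)E_F$, and $a/\kappa$ is the cosine of the angle between $\bf k$ and $\bf q$. Equation (1) therefore becomes

$$
\Gamma=\frac4\pi\iint\frac{(a-b)\langle\rho\rangle\,da\,db}{\sqrt{\kappa^2-a^2}},\qquad |b|<a<\kappa,\quad a^2-b^2<x, \tag{4}
$$

$$
\rho=-\mathrm{Im}\frac{F}{1+FL}=\frac{2F^2\,\mathrm{Im}P}{|P-1-2F|^2}=\frac{S\sin\gamma}{\cosh(r-2\sigma)-\cos\gamma}. \tag{5}
$$

Here $P=e^{r+i\gamma}$, $e^{2\sigma}=1+2F$, and

$$
S=S(F)=\sinh^2\sigma=\frac{F^2}{1+2F}\asymp\min(F^2,F).
$$

The region $|b|<1$ gives the pair rate $\Gamma_{eh}$. The region $b>1$ gives the plasmon rate $\Gamma_{pl}$, and $b<-1$ gives nothing.

For $b>1$ we have $\gamma\to0^+$ and $\rho=2\pi S\,\delta(r-2\sigma)$. On the pole, $a=\cosh(\sigma+\tau)$ and $b=\cosh(\sigma-\tau)$, with $z=\sinh\sigma\sinh\tau$. Hence

$$
A,B=\sqrt{S+z^2}\pm z\sqrt{1+1/S},
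$$

which is the closed-form dispersion known for a single layer [10]. The mode exists when $B>0$, that is, when $z<S$. In that case $S+z^2\le A^2\le4(S+z^2)$. At fixed $z$ we have $dr/da=1/A+1/B$, so

$$
\Gamma_{pl}=16\int_0^\infty\! dz\,\Big\langle\frac{j\,\mathbf 1[A^2<x]}{\sqrt{x-A^2}}\Big\rangle,\qquad j=\frac{z\,(S^2-z^2)_+}{\sqrt{S+z^2}}. \tag{6}
$$

The emission threshold $x_c$ is the infimum of $A^2$ over all modes.

**(A)** *Let $x_0=\min[S(\lambda),\alpha^{2/3}]$, $x_1=\max(1,\lambda,K)$, and*

$$
\begin{aligned}
G_{pl}&=\min(G_1,\;G_2+G_3),\\
G_1&=\lambda^{1/2}\min(x^{11/4},x^{3/2}),\\
G_2&=\alpha^2\min(1,\;x^{-1/2},\;\alpha^{-1/3}x^{-1/2}),\\
G_3&=\alpha^2\lambda^{-1/2}\min(x^{1/4},x^{-1/2})\,[2+\ln_+(x/x_1)].
\end{aligned} \tag{7}
$$

*Then $x_c\asymp x_0$. Furthermore, $\bar\Gamma_{pl}\lesssim G_{pl}$ for all $x$, and $\Gamma_{pl}\gtrsim G_{pl}$ for $x\ge Cx_0$.*

To prove this, define $J(x)=\int dz\,\langle j\,\mathbf 1[A^2<x]\rangle$. Equation (6) gives $\Gamma_{pl}\ge16J/\sqrt x$ and $\bar\Gamma_{pl}\le64J/\sqrt x$. It therefore suffices to compare $J$ with $\sqrt x\,G_{pl}$.

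For the upper bounds, use $j\le\min(zS^{3/2},S^2)$, together with $z<S<x$ and $z<\sqrt x$. If $x\le1$, Eq. (3) gives $\langle F^3\mathbf 1[F\lesssim\sqrt x]\rangle\lesssim\lambda^{1/2}x^{5/4}$, and $z<x$. If $x\ge1$, it gives $\langle F^2\mathbf 1[F\lesssim x]\rangle\lesssim\lambda^{1/2}x^{3/2}$, and $z<\sqrt x$. Integrating over $z$ yields $J\lesssim\sqrt x\,G_1$ in both cases.

To obtain the other upper bound, split the integral at $z=1/D$. For $z>1/D$ we have $F\asymp f=\alpha/z$, and we change variable to $f$.

- The range $f\le1$ is empty unless $\alpha\lesssim1$, because $z<S$. It contributes $\lesssim\alpha^2\min(\sqrt x,1)$.
- The range $f\ge1$ is empty unless $x\gtrsim1$. It contributes $\lesssim\int_1^\infty\min(\alpha^2f^{-3/2},\alpha)\,df\lesssim\min(\alpha^2,\alpha^{5/3})$.

Both contributions are $\lesssim\sqrt x\,G_2$.

For $z<1/D$, the condition $F\asymp f$ forces $f\gtrsim\lambda$ and $z\lesssim K/\sqrt f$. By Eq. (3), one octave of $f$ contributes at most a constant times

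$$
(\lambda/f)^{1/2}\min\big(K^2S^{3/2}/f,\;KS^2/\sqrt f\big).
$$

This is $\lesssim\lambda^{1/2}K^2f^{3/2}$ for $f\le1$, and $\lesssim\lambda^{1/2}\min(K^2,Kf)$ for $f\ge1$. Sum over the octaves with $f\gtrsim\lambda$ and $S(f)\lesssim x$. Since $\lambda^{1/2}K^2=\alpha^2\lambda^{-1/2}$, the sum is $\lesssim\sqrt x\,G_3$.

For the lower bound I use two families of modes with $F\asymp f$, $S(f)\le cx$ and $z\le c\min(S,\sqrt S)$. For these modes $A^2<x$ and $j\asymp zS^{3/2}$.

The first family has $f\ge\lambda$ and $z<c\min(S,\sqrt S,K/\sqrt f)$. Then $F_-\asymp\lambda$ and $F_-\le f\le F_+$. By Eq. (3), these modes contribute at least a constant times

$$
\lambda^{1/2}\min(f^{13/2},K^2f^{3/2})\quad(f\le1),\qquad \lambda^{1/2}\min(f^2,K^2)\quad(f\ge1).
$$

Take $S(f)=cx$. When $x\ge Cx_1$, also add the disjoint contributions of geometrically spaced values of $f$ between $x_1$ and $cx$. This gives

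$$
J\gtrsim\sqrt x\,\min(G_1,G_3)\qquad\text{for } x\ge C_1S(\lambda), \tag{8}
$$

where $C_1$ is a large constant.

The second family has $\alpha/f<z<2\alpha/f$, any $\theta$, and

$$
C_2\alpha^{2/3}\le S(f)\le\min[S(\lambda),cx].
$$

Here $zD\ge1$, so $F\asymp f$. Since $f\ge\max(S,\sqrt S)$, the condition $z\le c\min(S,\sqrt S)$ holds when $C_2$ is large. The contribution is of order $z^2S^{3/2}\asymp\alpha^2\min(S^{1/2},S^{-1/2})$. Choose $S$ as near to 1 as is allowed. This gives

$$
J\gtrsim\sqrt x\,G_2\qquad\text{if } \min[S(\lambda),cx]\ge C_2\alpha^{2/3}\ \text{ and }\ S(\lambda)\gtrsim\min(1,x). \tag{9}
$$

Now let $x\ge Cx_0$, with $C$ large compared with $C_1$ and $C_2$. There are three cases.

1. Suppose $x<C_1S(\lambda)$. Then $x_0=\alpha^{2/3}$ and Eq. (9) applies. Also $G_3\lesssim G_2$, because $x\lesssim\min(\lambda^2,\lambda)$ and $\alpha^{2/3}\lesssim\lambda$.
2. Suppose $x\ge C_1S(\lambda)$, and either $\lambda\le1$ or $S(\lambda)\le C_2\alpha^{2/3}$. Then Eq. (8) applies, and Eq. (7) shows that $G_2\lesssim G_3$.
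3. Otherwise both Eq. (8) and Eq. (9) apply.

In each case $J\gtrsim\sqrt x\,G_{pl}$, which also shows $x_c\lesssim x_0$.

It remains to bound $x_c$ from below. If $zD\le1$, then $F\gtrsim\lambda$, so $A^2\gtrsim S(\lambda)$. If $zD\ge1$, then $Fz\asymp\alpha$. For $F\le1$, the condition $z<S$ gives $F^3\gtrsim\alpha$, and hence $A^2\gtrsim\alpha^{2/3}$. For $F\ge1$, we have $A^2\gtrsim F+z^2\gtrsim\alpha^{2/3}$. This proves (A).

Equation (7) has a gap in its exponents. The ratio $G_1/x^{3/2}$ never decreases, while $(G_2+G_3)/x^{1/4}$ never increases. The two branches therefore cross once, at a point $x_*$.

Suppose $h\le\Gamma_{pl}/x\le\Lambda h$ on an interval $[x',x'']$, with $h>0$. Then $x'\ge x_c$. After a bounded factor is removed from the lower end, (A) gives $h\lesssim G_{pl}/x\lesssim\Lambda h$. But $G_{pl}/x$ rises at least as fast as $x^{1/2}$ below $x_*$, and falls at least as fast as $x^{-3/4}$ above it. Hence

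$$
x''/x'\lesssim\Lambda^{10/3}. \tag{10}
$$

No choice of density or spacing can stretch an approximately linear plasmon rate beyond this width. The same argument excludes every exponent strictly between $1/4$ and $3/2$.

Closely spaced layers, the case at issue in Refs. [1,3], have $\lambda\ll1\ll K$. By Eq. (7), the plasmon exponent is then $11/4$ for $\lambda^2E_F\ll\xi\ll E_F$ and $3/2$ for $E_F\ll\xi\ll\omega_p$. In this limit the amplitudes can be found exactly.

**(B)** *As $d\to0$ at fixed density and energy, $\Gamma_{pl}/\sqrt\lambda\to\Phi_{pl}(x)$ and $\Gamma_{eh}/\sqrt\lambda\to\Phi_{eh}(x)$. These are the parts $b>1$ and $|b|<1$ of*

$$
\Phi(x)=\frac4\pi\iint\frac{(a-b)\,da\,db}{\sqrt{\kappa^2-a^2}}\;\mathrm{Re}\sqrt{\frac{P-1}{2}}, \tag{11}
$$

*taken over the domain of Eq. (4). The local exponent $d\ln\Phi_{pl}/d\ln x$ is at least $3/2$ at every energy, and*

$$
\Phi_{pl}\sim\frac{32+26\sqrt2}{315\pi}\,\mathrm B\big(\tfrac{13}4,\tfrac12\big)\,x^{11/4}\quad(x\to0),\qquad
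\Phi_{pl}\sim\frac{32\sqrt2}{45\pi}\,x^{3/2}\quad(x\to\infty), \tag{12}
$$

*where $\mathrm B$ is the beta function.*

To see this, perform the standard average over $\theta$ using Eq. (2):

$$
\frac{1}{\sqrt\lambda}\Big\langle\frac{F}{1+FL}\Big\rangle=\Big(L+\frac1{F_+}\Big)^{-1/2}\Big(\lambda L+\frac\lambda{F_-}\Big)^{-1/2}. \tag{13}
$$

Since $\lambda/F_-=zD\coth zD$ is at least 1 and tends to 1, the right side tends to $L^{-1/2}$. This gives the integrand of Eq. (11). The limit may be taken under the integral in each region.

- For $a<1$ we have $\mathrm{Re}L=1$, so expression (13) has modulus at most 1.
- For $|b|<1<a$, use $|L+y|\ge\max(|L|,y)\,|\sin\arg L|$ for $y\ge0$. It bounds (13) by $|P-1|^{3/2}/\mathrm{Im}P$, which is integrable because $\mathrm{Im}P\ge\sqrt{1-b^2}$.
- For $b>1$, convergence is uniform on $A^2>\eta$. For small $\eta$, the remainder contributes $\lesssim J(\eta)/\sqrt{\lambda x}\lesssim\eta^{13/4}/\sqrt x$.

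For the local exponent, substitute $A^2=xy$ and $B^2=xy'$. Then $\Phi_{pl}/x^{3/2}$ is an integral over $0<y'<y<1$ of $x\sqrt{P-1}/[ab(a+b)]$, with a positive weight independent of $x$. Put $p=A/a$ and $p'=B/b$, so that $0<p'<p<1$. The derivative of the logarithm of this integrand with respect to $\ln x$ is at least

$$
\Big(1-p^2+\frac p4\Big)+\Big(\frac{p'}4-\frac{p'^2}2\Big)\ge\frac14-\frac14=0 .
$$

For $x\to0$, use $a-b\simeq(A^2-B^2)/2$, $P-1\simeq A+B$ and $da\,db\simeq AB\,dA\,dB$. The first limit in Eq. (12) then follows from

$$
\int_0^1 y(1-y)(1+y)^{3/2}dy=\frac{52+32\sqrt2}{315}.
$$

For $x\to\infty$, use $P\simeq4ab$ and $\int_0^a(a-b)\sqrt{2ab}\,db=4\sqrt2\,a^3/15$. This proves (B). In ordinary units the second limit reads

$$
\Gamma_{pl}\simeq\frac{32}{45\pi g}\Big(\frac{q_{TF}d}{E_F}\Big)^{1/2}\xi^{3/2}.
$$

I turn now to the pairs, whose neglect was criticized in Ref. [3]. By Eq. (3),

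$$
\mu(z,y)\equiv\langle\min(F,y)^2\rangle\asymp\min\big(y^2,\;F_-^{1/2}y^{3/2},\;F_-^{1/2}F_+^{3/2}\big). \tag{14}
$$

Up to constants, $\mu$ decreases with $z$. It changes by a bounded factor when either argument is doubled. Define $M_x(z)=\int_{\sqrt x}^2\mu(z,\gamma)\,d\gamma/\gamma$ and

$$
G_{eh}(x)=\begin{cases}\displaystyle\int_0^x zM_x(z)\,dz+x^2\int_x^1\mu(z,1)\frac{dz}{z}, & x\le1,\\[3mm]
\displaystyle x^{-1/2}\Big[G_{eh}(1)+\int_1^{\sqrt x}\mu(z,z)\,dz\Big], & x\ge1.\end{cases} \tag{15}
$$

I claim that

$$
\bar\Gamma_{eh}\lesssim G_{eh}\lesssim\Gamma_{eh}\qquad\text{for all }x. \tag{16}
$$

First let $x\le1$ and $a<1$. Write $a=\cos\psi$ and $b=\cos\chi$, so that $r=0$ and $\gamma=\chi+\psi$. Put $\delta=\chi-\psi$. The domain is $0<\delta<\gamma<\pi$, and

$$
z=\sin\tfrac\gamma2\sin\tfrac\delta2,\qquad \Omega\equiv a^2-b^2=\sin\gamma\sin\delta,\qquad \sin\chi\asymp\sin\tfrac\gamma2\cos\tfrac\delta2 .
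$$

By Eq. (5), this region contributes an amount comparable to

$$
\iint_{\Omega<x}d\gamma\,d\delta\;\Omega\,\mu(z,\gamma)\,\frac{\sin\psi}{\sqrt{x+\sin^2\psi}}. \tag{17}
$$

There are three subregions.

- For $\gamma<\pi/2$, we have $\Omega\asymp z\asymp\gamma\delta$ and $d\gamma\,d\delta\asymp dz\,d\gamma/\gamma$. The last factor in (17) is at most $\min(1,\gamma/\sqrt x)$. The contribution is thus bounded by a constant times the first term of Eq. (15).
- For $\delta<\pi/2<\gamma$, we have $z\asymp\delta$ and $\Omega\asymp z(\pi-\gamma)$. The contribution is $\lesssim\int_0^1 z\min(1,x/z)^2\mu(z,1)\,dz\lesssim G_{eh}$.
- For $\delta>\pi/2$, we have $z\asymp1$ and $\Omega\asymp(\pi-\gamma)(\pi-\delta)$. The contribution is $\lesssim\mu(1,1)\,x^2\ln(2/x)\lesssim G_{eh}$.

For the lower bound, restrict (17) first to $\sqrt x<\gamma<2$, $\delta<cx/\gamma$, and then to $\gamma>\pi/2$, $\delta<\pi/4$. On both sets the last factor is of order one. They reproduce the two terms of Eq. (15) up to constants.

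Next let $a>1$ and $b=\cos\chi$, so that $e^r=a+A$ and $\gamma=\chi$. Since $Se^{-|r-2\sigma|}\asymp\min(F,a)^2/a$, Eq. (5) gives

$$
\sin^2\chi\;\frac{\min(F,a)^2}{a}\lesssim\rho\sin\chi\lesssim\frac{\min(F,a)^2}{a}. \tag{18}
$$

For $\chi>\pi/2$ the left side is also an upper bound, up to a constant.

When $x\le1$, the part $\chi<\pi/2$ has $z\asymp\Omega=A^2+\sin^2\chi$. An octave $z\asymp y\lesssim x$ then contributes $\lesssim y^2\mu(y,1)$ to Eq. (4). The part $\chi>\pi/2$ has $z\asymp1$ and contributes $\lesssim x^2\mu(1,1)$. These contributions sum to $\lesssim G_{eh}$. Thus $\Gamma_{eh}\asymp G_{eh}$ for $x\le1$.

For $x\ge1$, let $J_{eh}$ be the pair integral in Eq. (4) with the square root omitted. As for the plasmons, $\bar\Gamma_{eh}\lesssim J_{eh}/\sqrt x\lesssim\Gamma_{eh}$. The preceding estimates and Eq. (18) show that $a<2$ contributes an amount of order $G_{eh}(1)$ to $J_{eh}$. For $a>2$ we have $z\asymp a$, and Eq. (18) gives $\int(a-b)\langle\rho\rangle\,db\asymp\mu(a,a)$. The allowed region contains $a<\sqrt x$ and is contained in $a<\kappa$. This proves Eq. (16).

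In the limit of (B), Eq. (15) gives $\Phi_{eh}\asymp x^2\ln(2/x)$ for $x\le1$. Equation (11) gives $\Phi_{eh}\asymp x^{3/4}$ for $x\ge1$. Therefore

$$
\Phi_{pl}/\Phi_{eh}\asymp x^{3/4}/\ln(2+1/x).
$$

Both channels vanish as $d^{1/2}$. Pairs dominate for $\xi\ll E_F$ and acoustic plasmons for $\xi\gg E_F$, which answers the question left open in Ref. [3].

The two estimates together locate every wide linear window of the total rate.

**(C)** *Suppose that $h\le\Gamma/x\le\Lambda h$ on an interval, with $h>0$. Then the part of the interval outside $1\le x\le x_c$ has length $\lesssim1+\ln\Lambda$ in the variable $\ln x$. Conversely, for $C\le x<x_c$, in ordinary units and uniformly in $\alpha$ and $D$,*

$$
\Gamma=\frac{\pi}{2g}\,\xi\,\Big[1+O\big(\sqrt{E_F/\xi}\,\big)\Big]. \tag{19}
$$

Call a function $G$ *fast* on an interval if $G(x')\gtrsim(x'/x)^{3/2}G(x)$ for all $x<x'$ in it. Call it *slow* if $G(x')\lesssim(x'/x)^{3/4}G(x)$. We have seen that $G_{pl}$ is fast below $x_*$ and slow above it. To classify $G_{eh}$, put

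$$
z_*=\max(\alpha,K),\qquad z_1=\min(\lambda,\sqrt\alpha),\qquad \nu=\min(1,\sqrt\lambda).
$$

For $z\le z_*$ we have $F_+\gtrsim1$ and $F_-\gtrsim\nu^2$. Equation (14) then gives $M_x(z)\asymp\mu(z,1)\asymp\nu$. For $z\ge z_*$ we have $F_+\lesssim1$, and

$$
\mu(z,1)\asymp\frac{\alpha^2}{z^2t},\qquad M_x(z)\asymp\frac{\alpha^2}{z^2t}\ln\Big(2+\frac1{\max(F_+,\sqrt x)}\Big). \tag{20}
$$

There are four ranges, some of which may be empty.

1. For $x\le y_*=\min(1,z_*)$, these formulas give $G_{eh}\asymp\nu x^2\ln(2y_*/x)$, which is fast.
2. For $z_*\le x\le1$, the first term of Eq. (15) dominates, and it is $\gtrsim x^2M_x(x)$. Both $t$ and $z^2F_+$ increase with $z$, so Eq. (20) gives $M_x(z)\lesssim(x/z)^{3/2}M_x(x)$ for $z\ge x$. Since $M_{x'}\le M_x$, we obtain $G_{eh}(x')\lesssim(x'/x)^{1/2}G_{eh}(x)$, which is slow.
3. For $1\le x\le z_1^2$, the bound $\mu(z,z)\le z^2$ gives $G_{eh}\lesssim x$.
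4. For $x\ge\max(1,z_1^2)$, every $z\ge\sqrt x$ satisfies $z\ge F_-$. Then $\mu(z,z)/z^{3/2}\asymp F_-^{1/2}\min(1,F_+/z)^{3/2}$, and the right side decreases with $z$. By Eq. (15), $G_{eh}$ is slow.

Discard from the given interval its lowest octave and the range $[x_c,Cx_0]$. Both have bounded logarithmic length. On the rest, (A) and Eq. (16) give

$$
hx\lesssim G_{pl}+G_{eh}\lesssim\Lambda hx,
$$

where $G_{pl}$ is omitted below $x_c$. Cut what remains at $y_*$, $1$, $z_1^2$ and $x_*$. This leaves a bounded number of pieces.

Consider a piece whose endpoints have ratio $R$ and on which each term is fast or slow. At its geometric midpoint, a fast term is $\lesssim R^{-1/4}\Lambda hx$ and a slow term is $\lesssim R^{-1/8}\Lambda hx$. Their sum must be $\gtrsim hx$, so $R\lesssim\Lambda^8$.

Any other piece lies in range 3, where $\lambda\ge1$ and $1\le x\le\alpha$. If it is below $x_c$, it belongs to the excepted window. If it is above $Cx_0$, then $G_1\ge x$ and $G_2\ge x$, so $G_{eh}\lesssim G_{pl}$. The argument for Eq. (10) then gives $R\lesssim\Lambda^{10/3}$. This proves the first assertion.

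For Eq. (19), note that $\Gamma=\Gamma_{eh}$ below threshold. There $z\lesssim\sqrt x$ and $x\lesssim x_0$, so Eq. (2) gives $F\gtrsim\min(\lambda,\alpha^{2/3})\gtrsim x$ for every $\theta$. Since $|P|\lesssim\sqrt x$, Eq. (5) becomes

$$
\rho=\tfrac12\,\mathrm{Im}P\,[1+O(x^{-1/2})],
$$

and the coupling drops out. The region $a<1$ contributes $O(x^{-1/2})$. For $a>1$ we have $\mathrm{Im}P=(a+A)\sqrt{1-b^2}$, and hence

$$
\Gamma=\frac4\pi\int_{-1}^1\!db\,\sqrt{1-b^2}\int_1^{\sqrt{x+b^2}}\frac{[a^2+O(a)]\,da}{\sqrt{\kappa^2-a^2}}\,[1+O(x^{-1/2})]=\frac\pi2\,x+O(\sqrt x).
$$

Restoring the unit $E_F/g$ completes the proof of (C).

By (A), the window of Eq. (19) is wide precisely when $q_{TF}d\gg1$ and $q_{TF}\gg k_F$. Since $\alpha\propto g^{3/2}r_s$, these conditions can be met at large $g$, where the RPA is controlled. For $g=2$ they require low density, and Eq. (19) is then a statement about the approximation only.

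Finally, these results limit what the model can say about graphite and the high-$T_c$ materials. Its one wide linear window requires strong screening between neighboring layers, lies above $E_F$, and ends where plasmon emission begins. It cannot support the mechanism of Refs. [1,2], and it does not extend toward the Fermi surface. I have not treated finite temperature, vertex corrections, or the interband transitions and band structure that matter in real graphite [11,12]. I have also not evaluated the absolute constants in (A) and (C). Within the zero-temperature RPA, the conclusion of Ref. [3] that plasmons give no linear law holds at every energy, density and layer separation.

PACS numbers: 73.20.Mf, 71.10.Ca, 71.45.Gm

[1] S. Xu *et al.*, Phys. Rev. Lett. **76**, 483 (1996).

[2] Y. M. Malozovsky, S. M. Bose, and P. Longe, Phys. Rev. B **47**, 15242 (1993).

[3] L. Zheng and S. Das Sarma, arXiv:cond-mat/9606048.

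[4] P. Hawrylak, Phys. Rev. Lett. **59**, 485 (1987); P. Hawrylak, G. Eliasson, and J. J. Quinn, Phys. Rev. B **37**, 10187 (1988).

[5] L. Zheng and S. Das Sarma, arXiv:cond-mat/9606207.

[6] S. Ahn and S. Das Sarma, arXiv:2106.05416.

[7] G. F. Giuliani and J. J. Quinn, Phys. Rev. B **26**, 4421 (1982); L. Zheng and S. Das Sarma, Phys. Rev. B **53**, 9964 (1996); S. Das Sarma and Y. Liao, arXiv:2101.07802.

[8] A. L. Fetter, Ann. Phys. (N.Y.) **88**, 1 (1974); S. Das Sarma and J. J. Quinn, Phys. Rev. B **25**, 7603 (1982).

[9] F. Stern, Phys. Rev. Lett. **18**, 546 (1967).

[10] A. Czachor, A. Holas, S. R. Sharma, and K. S. Singwi, Phys. Rev. B **25**, 2144 (1982).

[11] J. González, F. Guinea, and M. A. H. Vozmediano, Phys. Rev. Lett. **77**, 3589 (1996).

[12] C. D. Spataru *et al.*, Phys. Rev. Lett. **87**, 246405 (2001).
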